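\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\Proof{\noindent{\it Proof. }}
\def\QED{\hfill$\square$\goodbreak\medskip}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\E{{\mathscr E}}
\def\Rot{\mathrm{Rot}}
\def\eps{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}

\title{Drifting orbits of a charged particle in asymptotically\\ constant magnetic fields without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a charged particle in a magnetic field of fixed direction whose intensity $B$ tends to $1$ at infinity. For radial fields of the form $1+Ar^{-\gamma}+\dots$ with $\gamma>1$, Caldiroli and Cora found trajectories which drift along large circles with any small angular speed $\eps$ having the sign of $A$. We obtain such trajectories, with their asymptotic radius, for every $\gamma>0$, with no symmetry and no bound on $\nabla B$. If $B$ is positive, the asymptotic expansion can be dropped as well: unless all trajectories are closed and convex, every small drift of a suitable sign is realized by a bounded trajectory, which is closed when the drift is rational. In particular, every positive $C^1$ function on the plane with a finite positive limit at infinity is the curvature of infinitely many closed curves.
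\end{abstract}

\section{Introduction and statement of the results}

In a uniform magnetic field a charged particle gyrates around a field line. When the intensity varies, the centre of gyration drifts across the field lines, and one asks which trajectories remain confined. We study this question for fields ${\bf B}=(0,0,B(q_1,q_2))$. The Lorentz equation then splits into a uniform vertical motion and a planar one. After normalizing the constants and identifying $\R^2$ with $\C$, the planar motion is governed by
\begin{equation}\label{eq:main}
\ddot u=iB(u)\dot u,\qquad |\dot u|=1 .
\end{equation}
The solutions of \eqref{eq:main} are the curves with prescribed curvature $B$, parametrized by arc length.

Closed solutions need not exist \cite{KL}. For $B=1+o(|u|^{-1})$, Musina \cite{Mus} and Cora and Musina \cite{CM} found one under a global smallness condition on $u\cdot\nabla B$ and a sign condition on $B-1$. Caldiroli and Capietto \cite{CaCa} need no decay rate, but they keep a sign condition and obtain a closed solution only for almost every multiple of $B$. For trapped and periodic orbits in the different regime of small speed, see \cite{AB,ABM,Cas}.

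Our starting point is the work of Caldiroli and Cora \cite{CC}. They consider radial functions $B\in C^1(\R^2)$ such that, as $|u|\to\infty$,
\begin{itemize}
\item[$(B_1)$] $B(u)=1+A|u|^{-\gamma}+A_1|u|^{-\gamma_1}+o(|u|^{-\gamma-1})$, with $A\ne0$ and $1<\gamma<\gamma_1$;
\item[$(B_2)$] $|\nabla B(u)|=O(|u|^{-\min\{\gamma+1,\gamma_1\}})$.
\end{itemize}
For each small $\eps$ with $A\eps>0$ they construct a curve of curvature $B$ at $C^2$ distance $O(|\eps|^{\gamma/(\gamma+2)})$ from
$$
v_{\eps,\rho}(t)=\rho e^{i\eps t}+e^{it},
$$
where $\rho$ is of order $|\eps|^{-1/(\gamma+2)}$. The curve has the rotational symmetry of $v_{\eps,\rho}$ and is closed if $\eps$ is rational. Radial symmetry is essential in their proof, since it reduces the problem to a single curl.

The number $\eps$ has a meaning also without symmetry. If $B>0$ along a bounded solution $u$, write $\dot u=ie^{i\theta}$ and take $\theta$ as the parameter. If $u$ never vanishes, we say that it has \emph{drift} $\eps$ when
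\begin{equation}\label{eq:drift}
\lim_{\theta\to\infty}\frac{\arg u(\theta_0+\theta)-\arg u(\theta_0)}{\theta}=\eps\quad\text{uniformly in }\theta_0\in\R .
\end{equation}
We say that a closed solution has \emph{$n$ curls} if $\theta$ increases by $2\pi n$ in a minimal period. Fractions $m/n$ are always in lowest terms, with $n\ge1$.

Let $N\in C^1(\R^2\setminus\{0\})$ be positive and positively homogeneous of degree one, normalized so that $\{N\le1\}$ has area $\pi$. The model case is $N(u)=|u|$. For $A\eps>0$ set
$$
\rho_\eps:=\Big(\frac{A\gamma}{2\eps}\Big)^{\frac1{\gamma+2}} .
$$

\begin{Theorem}\label{T:local}
Let $B\in C^1(\R^2)$ satisfy
\begin{itemize}
\item[$(H)$] $B=1+AN^{-\gamma}+h$, where $A\neq0$, $\gamma>0$ and, as $|u|\to\infty$,
$$
h(u)\to0,\qquad \sup_{|w|\le1}|h(u+w)-h(u)|=o(|u|^{-\gamma-1}).
$$
\end{itemize}
Then for every small $\eps$ with $A\eps>0$ there is a bounded solution $u_\eps$ of \eqref{eq:main} with drift $\eps$, and
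$$
\sup_{t\in\R}\Big|\frac{N(u_\eps(t))}{\rho_\eps}-1\Big|\to0\quad\text{as }\eps\to0 .
$$
If $\eps=m/n$, then $u_\eps$ is closed, has $n$ curls and winds $m$ times around the origin.
\end{Theorem}

Condition $(B_1)$ alone implies $(H)$. Thus radial symmetry, condition $(B_2)$ and the restriction $\gamma>1$ are all removed, and even the leading term may be anisotropic. The $o$ in $(H)$ cannot be replaced by $O$, as the choice $h=-AN^{-\gamma}$ shows. For radial fields we recover the whole conclusion of \cite{CC} from the leading term alone.

\begin{Theorem}\label{T:radial}
Let $B$ be continuous and radial, with $B(u)=1+A|u|^{-\gamma}+o(|u|^{-\gamma})$, $A\ne0$, $\gamma>0$. For every small $\eps$ with $A\eps>0$ there are $\rho=(1+o(1))\rho_\eps$, $\lambda=1+O(\rho^{-\gamma})$ and a solution $u$ of \eqref{eq:main} such that $U(t):=u(\lambda t)$ satisfies
$$
U\Big(t+\frac{2\pi}{1-\eps}\Big)=e^{\frac{2\pi i}{1-\eps}}U(t),\qquad \|U-v_{\eps,\rho}\|_{C^2(\R)}=O\big(|\eps|^{\frac\gamma{\gamma+2}}\big).
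$$
\end{Theorem}

If $B$ is positive everywhere, the existence of solutions with every small drift needs no expansion at all. Call \emph{oval} a closed solution with one curl, that is, a convex one. Its energy is
$$
\E(u):=\mathrm{length}(u)-\int_{\text{interior of }u}B ,
$$
which equals $\pi$ if $B\equiv1$. Let $u_0$ be an oval and $u$ another solution, both parametrized by $\theta$. By uniqueness $u-u_0$ never vanishes, and the \emph{drift of $u$ about $u_0$} is defined by \eqref{eq:drift} with $u-u_0$ in place of $u$. For solutions which stay far from the origin the two notions of drift agree.

\begin{Theorem}\label{T:global}
Let $B\in C^1(\R^2)$ be positive, with $B(u)\to1$ as $|u|\to\infty$.
\begin{itemize}
\item[(i)] Either every solution of \eqref{eq:main} is an oval, or there is an oval with energy different from $\pi$.
\item[(ii)] Let $u_0$ be an oval. Assume that $\E(u_0)<\pi$, or that $B>1$ outside a compact set. Then there is $\overline\eps>0$ such that for every $\eps\in(0,\overline\eps)$ some bounded solution has drift $\eps$ about $u_0$. If $\eps=m/n$, this solution is closed and has $n$ curls.
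\item[(iii)] If $\E(u_0)>\pi$, or if $B<1$ outside a compact set, the same holds for $\eps\in(-\overline\eps,0)$.
\end{itemize}
\end{Theorem}

Solutions with different drifts are different curves. Rescaling the plane and counting fractions, we get:

\begin{Corollary}\label{C:loops}
Let $B\in C^1(\R^2)$ be positive with a finite positive limit at infinity, or let it satisfy $(H)$. Then there are infinitely many closed curves with curvature $B$. More precisely, for some $c>0$ and all large $n$, at least $cn^2$ of them have at most $n$ curls.
\end{Corollary}

Theorem \ref{T:global} does not assert that the solutions lie far away. We do not know whether it holds without positivity, nor whether Theorem \ref{T:local} holds for every non-radial $h=o(|u|^{-\gamma})$.

The proofs use the area preserving map which follows the particle through one gyration (Section \ref{S:return}). Our hypotheses give no control on the derivative of this map at infinity, so neither KAM theory nor the Aubry--Mather theory of twist maps applies. In Section \ref{S:top} we show that Boyland's topologically monotone orbits \cite{Boy} can be located from $C^0$ information, and that their limits have the expected rotation number. Theorems \ref{T:local} and \ref{T:radial} are proved in Section \ref{S:far}. For Theorem \ref{T:global} we take the speed of the particle as a time variable. The return map is then generated by a Hamiltonian which is a local average of $1/B-1$, and in Section \ref{S:symp} this yields an interval of rotation numbers.

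Several ideas are borrowed. The return map goes back to Arnold \cite{Arn}, and the passage from ordered periodic orbits to irrational rotation numbers to Katok \cite{Kat}. Invariant sets with prescribed rotation number for maps without twist are constructed in \cite{CT,Han}; what we need in addition is their location. The ordering of rays in Lemma \ref{L:rays} is the one familiar from fractional Dehn twist coefficients. Lemma \ref{L:circles} adapts an argument of Polterovich \cite{Pol} to a punctured plane.

\section{The return map}\label{S:return}

Let $B\in C^1(\R^2)$ be bounded, with $\inf B>0$. Since $\dot\theta=B(u)$, equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:theta}
u'=\frac{ie^{i\theta}}{B(u)},\qquad {}'=\frac{\mathrm d}{\mathrm d\theta}.
\end{equation}
The \emph{return map} is $P\colon u(0)\mapsto u(2\pi)$. Its orbits of minimal period $n$ correspond to closed solutions with $n$ curls. We use the area form $\omega=B\de x\wedge\mathrm dy$, for which the Hamiltonian vector field of a function $H$ is $i\nabla H/B$. Equation \eqref{eq:theta} has Hamiltonian $K_\theta(u)=u\cdot e^{i\theta}$. Hence $P$ is a $C^1$ diffeomorphism preserving $\omega$.

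In a region where $B(u)=b(|u|)$, the function $y=e^{-i\theta}u$ solves the autonomous equation
\begin{equation}\label{eq:y}
y'=-iy+\frac i{b(|y|)}=-\frac{i\nabla J(y)}{b(|y|)},\qquad J(y):=\int^{|y|}s\,b(s)\de s-\mathrm{Re}\,y .
\end{equation}
Write $y=re^{i\psi}$. Where $r$ is large and $b$ is close to $1$, the level sets $\{J=j\}$ are closed curves $r=r(\psi,j)$, with
\begin{equation}\label{eq:level}
\partial_jr=\frac1{rb-\cos\psi},\qquad \partial_\psi r=-\frac{r\sin\psi}{rb-\cos\psi}.
\end{equation}
These curves lie at bounded distance from circles and are invariant under $P$.

Now let $\omega$ be smooth, and let $\nu$ be a primitive of $\omega$. If $\varphi_\tau$, $\tau\in[0,1]$, is the flow of a smooth Hamiltonian $H_\tau$, the function
\begin{equation}\label{eq:action}
S(x):=\int_0^1\big[H_\tau(\varphi_\tau x)-\nu(\partial_\tau\varphi_\tau x)\big]\de\tau
\end{equation}
satisfies $\mathrm dS=\nu-\varphi_1^*\nu$. If $H$ has compact support, so does $S$, and then $S$ is determined by $\varphi_1$. In this case its value at a fixed point of $\varphi_1$ is called the \emph{action} of that point.

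\begin{Lemma}\label{L:speed}
Let $B$ be smooth, positive and equal to $1$ outside a compact set. Put $\beta=1/B-1$ and let $\ell\ge2\pi/\inf B$. Then $P=P_1$, where $P_\tau$ is the flow of a smooth compactly supported Hamiltonian $H_\tau$ such that
$$
|P_\tau x-x|\le\ell,\qquad 2\pi\tau\min_{|w-x|\le\ell}\beta(w)\le H_\tau(x)\le2\pi\tau\max_{|w-x|\le\ell}\beta(w).
$$
The fixed point corresponding to an oval $u$ has action $\E(u)-\pi$.
\end{Lemma}

\Proof
Let $P_\tau$ be the time $2\pi$ map of $u'=\tau ie^{i\theta}/B(u)$. This equation has Hamiltonian $\tau K_\theta$, so its flow preserves $\omega$. By variation of constants, $\partial_\tau P_\tau\circ P_\tau^{-1}$ is the Hamiltonian vector field of the function
$$
x\mapsto\int_0^{2\pi}K_\theta(u(\theta))\de\theta=-\int_0^{2\pi}u'\cdot(i-ie^{i\theta})\de\theta=\tau\int_0^{2\pi}\frac{1-\cos\theta}{B(u(\theta))}\de\theta ,
$$
where $u$ is the solution with $u(2\pi)=x$. Subtracting the constant $2\pi\tau$ we obtain
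$$
H_\tau(x)=\tau\int_0^{2\pi}(1-\cos\theta)\,\beta(u(\theta))\de\theta ,
$$
which has the required properties.

The function $u(0)\mapsto\int_0^{2\pi}[K_\theta(u)-\nu(u')]\de\theta$, computed along \eqref{eq:theta}, is another primitive of $\nu-P^*\nu$. On an oval, $\int K_\theta(u)\de\theta=\int u'\cdot ie^{i\theta}\de\theta$ is the length, so this primitive equals $\E(u)$. In particular it equals $\pi$ far away, and therefore it is $S+\pi$.
\QED

\section{The topological argument}\label{S:top}

Let $f$ be a homeomorphism of $\A=\R/\Z\times[0,1]$ isotopic to the identity, and $F$ a lift of $f$ to the strip $\R\times[0,1]$. Denote by $q$ the first coordinate and by $T$ the unit horizontal translation. The function
$$
\Delta_k:=q\circ F^k-q
$$
descends to $\A$, where it is the $k$-th Birkhoff sum of $\Delta_1$. As $\mu$ ranges over the invariant probability measures, the numbers $\int\Delta_1\de\mu$ fill a compact interval $\Rot(F)$.

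\begin{Theorem}\label{T:annulus}
Assume that $f$ preserves a finite measure with full support. Let $\eps$ be an interior point of $\Rot(F)$, different from the rotation numbers of the two boundary circles. Then there is a nonempty compact invariant set $X$ in the interior of $\A$ such that:
\begin{itemize}
\item[(a)] $\Delta_k/k\to\eps$ uniformly on $X$, and $X$ is an orbit of minimal period $n$ if $\eps=m/n$;
\item[(b)] for every $k\ge1$, each vertical segment joining a point of $X$ to $\partial\A$ contains a point at which $|\Delta_k-k\eps|\le1$.
\end{itemize}
\end{Theorem}

An interior orbit $O$ of period $n$ and rotation number $m/n$ is \emph{topologically monotone} if it has the braid type of an orbit of the rigid rotation by $m/n$. This means that, after conjugation by a homeomorphism isotopic to the identity, $f$ is isotopic to that rotation relative to $O$. The isotopy need not fix the boundary pointwise. We use three known results.

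\begin{itemize}
\item (Franks \cite{Fra}; see also \cite[Section 2]{CT}.) If $f$ preserves a finite measure with full support, every rational number in the interior of $\Rot(F)$ is the rotation number of a periodic point.
\item (Boyland \cite{Boy}.) If $f$ has a periodic point with rotation number $m/n$, then it has a topologically monotone orbit with this rotation number. We apply this only when $m/n$ is not a boundary rotation number.
\item (Hopf \cite{Hop}.) If $K\subset\C$ is compact and connected, the set of real $d>0$ with $K\cap(K+d)=\emptyset$ is closed under addition.
\end{itemize}

In the next two lemmas $O$ is a topologically monotone orbit with rotation number $m/n$, and $\widetilde O$ is its preimage in the strip. By definition there are \emph{model coordinates} in which the strip is $\R+i[-\infty,+\infty]$, $T$ is the unit translation, $\widetilde O=\frac1n\Z$, and $F$ is isotopic to the translation by $m/n$ relative to $\widetilde O$.

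Set $\Sigma=\C\setminus\frac1n\Z$. A universal covering $\Pi\colon\mathbb H\to\Sigma$ by the upper half-plane is defined by $e^{2\pi in\Pi(\zeta)}=\Lambda(2n\zeta)$, where $\Lambda\colon\mathbb H\to\C\setminus\{0,1\}$ is the modular lambda function. Thus $\Pi$ commutes with the translation by $1/n$, and $\Pi(\zeta)-\zeta$ tends to a constant as $\mathrm{Im}\,\zeta\to\infty$. The points of $\widetilde O$ are cusps of the hyperbolic surface $\Sigma$. Hence any lift of a path tending to one of them tends to a parabolic point of $\R$, and this point does not move during an isotopy relative to $\widetilde O$.

\begin{Lemma}\label{L:rays}
Property (b) holds for $X=O$ and $\eps=m/n$.
\end{Lemma}

\Proof
By symmetry it suffices to treat the upper boundary. Call \emph{ray} an arc which joins a point of $\widetilde O$ to the upper boundary line and otherwise lies in $\Sigma$. A ray $\alpha$ has a unique lift to $\mathbb H$ along which $\mathrm{Im}\,\zeta\to\infty$. Let $\xi(\alpha)\in\R$ be the other end of this lift. Since $\xi$ is invariant under isotopy,
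$$
\xi(T\alpha)=\xi(\alpha)+1,\qquad \xi(F\alpha)=\xi(\alpha)+\eps .
$$
Disjoint rays have disjoint lifts. So if $\alpha$ and $\alpha'$ are disjoint and the upper end of $\alpha'$ is to the right of that of $\alpha$, then $\xi(\alpha')\ge\xi(\alpha)$.

Return to the original coordinates. Each vertical segment from $\widetilde O$ to the upper boundary contains a vertical ray $\alpha$. Suppose that $\Delta_k>k\eps+1$ on $\alpha$, and let $l=\lfloor k\eps\rfloor+1$. Then $F^k\alpha$ lies strictly to the right of the vertical line through $T^l\alpha$. This gives $\xi(\alpha)+k\eps\ge\xi(\alpha)+l$, which is false. In the same way, with $l=\lceil k\eps\rceil-1$, one excludes that $\Delta_k<k\eps-1$ on $\alpha$. As $\alpha$ is connected, the lemma follows.
\QED

\begin{Lemma}\label{L:returns}
Let $G=T^{-l}F^k$, with $k\ge1$ and $l/k<m/n$. Let $D$ be a convex, relatively open subset of the strip which is disjoint from $GD$ and from $TD$. If $y\in\widetilde O\cap D$, then $T^bG^ay\notin D$ for all integers $a\ge1$, $b\ge0$.
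\end{Lemma}

\Proof
In model coordinates $G$ is isotopic, relative to $\widetilde O$, to the translation by $d=km/n-l>0$. In particular $y':=T^bG^ay=y+ad+b\neq y$. Suppose that $y'\in D$, and join $y$ to $y'$ by an arc $\alpha\subset D$ whose interior lies in $\Sigma$. Then $\alpha$ is disjoint from $G\alpha$ and from $T\alpha$.

Take a lift of $\alpha$ and the hyperbolic geodesic with the same two ends. Let $\alpha^*\subset\C$ be the projection of this geodesic, together with its end points $y,y'$. By isotopy invariance $(G\alpha)^*=\alpha^*+d$ and $(T\alpha)^*=\alpha^*+1$. Lifts of two disjoint arcs have distinct and non-interlaced ends, so the corresponding geodesics are disjoint. Hence the compact connected set $\alpha^*$ is disjoint from $\alpha^*+d$ and from $\alpha^*+1$. By Hopf's theorem it is disjoint from $\alpha^*+ad+b$. But both sets contain $y'$.
\QED

\noindent\emph{Proof of Theorem \ref{T:annulus}.}
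If $\eps$ is rational, the theorems of Franks and Boyland give a topologically monotone orbit, and Lemma \ref{L:rays} applies.

If $\eps$ is irrational, take topologically monotone orbits $O_j$ with rotation numbers $\eps_j\to\eps$. A subsequence converges in the Hausdorff metric to a compact invariant set $X$, and (b) passes to the limit. To prove (a) it suffices to show that $\sigma:=\int\Delta_1\de\mu$ equals $\eps$ for every ergodic measure $\mu$ on $X$.

Suppose not. After the reflection $q\mapsto-q$, if needed, we can choose integers $l$ and $k\ge1$ with $\sigma<l/k<\eps$. Set $G=T^{-l}F^k$. By the theorems of Birkhoff and Poincar\'e, some point of $X$ has rotation number $\sigma$ and is recurrent for $f^k$. Let $x$ be a lift of it. Then $q(G^ax)\to-\infty$ as $a\to\infty$. In particular $Gx\ne x$, so $x$ has a convex relatively open neighbourhood $D$ disjoint from $GD$ and from $TD$. By recurrence $T^bG^ax\in D$ for some integers $a,b$ with $a$ as large as we wish, and then $b\ge0$. Fix such $a$ and $b$. For large $j$ we have $\eps_j>l/k$, and by continuity there is $y\in\widetilde O_j\cap D$ with $T^bG^ay\in D$. This contradicts Lemma \ref{L:returns}.

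Finally, (a) and the assumption on $\eps$ show that $X$ does not meet $\partial\A$.
\QED

\section{The solutions near infinity}\label{S:far}

\subsection{The non-symmetric case}

We prove Theorem \ref{T:local}. We first modify $B$ so as to create an invariant annulus. Then property (b) will show that the orbits given by Theorem \ref{T:annulus} avoid the modified region. Summing the increments of $h$ along half-lines, we see that $(H)$ implies
\begin{equation}\label{eq:h}
h(u)=o(|u|^{-\gamma}).
\end{equation}

\noindent\emph{Step 1: the limit flow.}
Write $r=|x|$ and choose $c_\pm>0$ with $c_-r^{-\gamma}\le N(x)^{-\gamma}\le c_+r^{-\gamma}$. For $L>1$ let $\chi(r)$ be a smooth function equal to $1$ on $[1/L,L]$, equal to $0$ outside $[1/(2L),2L]$, monotone on the two remaining intervals, and such that $|r\chi'|\le4$. Set
$$
W(x):=\chi(r)N(x)^{-\gamma}+(1-\chi(r))\,c_\pm r^{-\gamma},
$$
with $c_+$ for $r<1$ and $c_-$ for $r\ge1$. Then
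$$
c_-r^{-\gamma}\le W\le c_+r^{-\gamma},\qquad \partial_rW=-\frac\gamma rW+\chi'(r)\big(N^{-\gamma}-c_\pm r^{-\gamma}\big),
$$
and the last term is nonpositive. So $-\partial_rW$ is comparable to $r^{-\gamma-1}$, with constants independent of $L$. The level sets of $W$ are star-shaped closed curves, on each of which $\max r/\min r\le c:=(c_+/c_-)^{1/\gamma}$.

Consider the continuous vector field
$$
Y:=-\frac{2\pi}\gamma\,i\nabla W .
$$
Its orbits run along the level curves of $W$ with positive angular velocity $-2\pi\partial_rW/(\gamma r)$. In particular its Cauchy problem has unique solutions. Let $\Omega(x)$ be the reciprocal of the period of the orbit through $x$. Then $\Omega$ is comparable to $r^{-\gamma-2}$, uniformly in $L$. If $c/L\le r\le L/c$, the orbit lies where $W=N^{-\gamma}$. It has angular velocity $2\pi N^{-\gamma}r^{-2}$ and encloses the area $\pi N^2$, so that $\Omega=N^{-\gamma-2}$.

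Fix $L$ so large that $\Omega\ge2$ and $N\le\frac12$ for $r\le c/L$, while $\Omega\le\frac12$ and $N\ge2$ for $r\ge L/c$. Then for every $\eta\in(0,\frac14)$
\begin{equation}\label{eq:Omega}
\Omega\ge1+\eta\ \text{ on }\{N\le1-\eta\},\qquad \Omega\le1-\eta\ \text{ on }\{N\ge1+\eta\}.
\end{equation}

\noindent\emph{Step 2: the modified field.}
Write $\rho=\rho_\eps$. For $\rho/(4L)\le|u|\le4L\rho$ set
$$
B_\eps(u):=1+A\rho^{-\gamma}W(u/\rho)+\chi(|u|/\rho)\,h(u),
$$
and extend $B_\eps$ to a $C^1$ function on $\R^2$ which tends uniformly to $1$ as $\eps\to0$. Let $P$ be its return map. We have $B_\eps=B$ on $\{\rho/2\le N\le2\rho\}$. Moreover $B_\eps$ is radial within a distance of order $\rho$ from the circles of radii $\rho/(3L)$ and $3L\rho$. By \eqref{eq:y} and \eqref{eq:level}, $P$ has a star-shaped invariant curve at bounded distance from each of them.

In the variable $x=u/\rho$ these curves bound an annulus. We identify it with $\A$ so that $q=\arg x/2\pi$ and radial segments are vertical. The map $f(x)=P(\rho x)/\rho$ is a homeomorphism of $\A$ which preserves the orientation, each boundary circle, and a finite measure with full support.

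By $(H)$ and \eqref{eq:h}, uniformly for $x\in\A$ and for $w$ in a bounded set,
$$
\frac1{B_\eps(\rho x+w)}-\frac1{B_\eps(\rho x)}=-A\rho^{-\gamma-1}\nabla W(x)\cdot w+o(\rho^{-\gamma-1}).
$$
The solution of \eqref{eq:theta} for $B_\eps$ with $u(0)=\rho x$ satisfies $u(\theta)=\rho x+e^{i\theta}-1+o(1)$ on $[0,2\pi]$. Therefore
$$
P(\rho x)-\rho x=\int_0^{2\pi}ie^{i\theta}\Big[\frac1{B_\eps(u(\theta))}-\frac1{B_\eps(\rho x)}\Big]\de\theta=-\pi A\rho^{-\gamma-1}\,i\nabla W(x)+o(\rho^{-\gamma-1}).
$$
Since $A\rho^{-\gamma-2}=2\eps/\gamma$, this reads
\begin{equation}\label{eq:euler}
f(x)=x+\eps Y(x)+o(\eps)\quad\text{uniformly on }\A .
\end{equation}
Let $F$ be the lift of $f$ close to the identity.
\medskip

\noindent\emph{Step 3: conclusion.}
Fix $\eta\in(0,\frac14)$ and let $k=\lceil4/(\eta|\eps|)\rceil$. By \eqref{eq:euler} the orbits of $f$ are approximate Euler polygons for $Y$ with step $\eps$. By the Ascoli--Arzel\`a theorem and uniqueness, they approach the orbits of $Y$ on bounded time intervals, uniformly in the initial point. In time $k\eps$ the coordinate $q$ changes along the $Y$-orbit of $x$ by $k\eps\Omega(x)$, up to an error smaller than $1$. Hence $|\Delta_k-k\eps\Omega|\le2$ on $\A$ for small $\eps$. By \eqref{eq:Omega},
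\begin{equation}\label{eq:barrier}
\begin{aligned}
\mathrm{sgn}(\eps)(\Delta_k-k\eps)&\ge2&&\text{on }\A\cap\{N\le1-\eta\},\\
\mathrm{sgn}(\eps)(\Delta_k-k\eps)&\le-2&&\text{on }\A\cap\{N\ge1+\eta\}.
\end{aligned}
\end{equation}
In particular $\eps$ lies strictly between the rotation numbers of the boundary circles, and Theorem \ref{T:annulus} gives a set $X=X_\eps$, which does not depend on $\eta$.

The inward radial segment from a point of $\{N\le1-\eta\}$ stays in this set, and the outward segment from a point of $\{N\ge1+\eta\}$ stays in that set. So (b) and \eqref{eq:barrier} give $|N-1|<\eta$ on $X_\eps$ for small $\eps$. As $\eta$ is arbitrary, $\sup_{X_\eps}|N-1|\to0$.

Let $u_\eps$ be the solution of \eqref{eq:theta} for $B_\eps$ starting at a point of $\rho X_\eps$. It stays within distance $7$ of $\rho X_\eps$. Hence $N(u_\eps)/\rho\to1$ uniformly, and $B_\eps=B$ along $u_\eps$. The statements on the drift and on rational $\eps$ follow from (a).
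\QED

\subsection{The radial case}

We prove Theorem \ref{T:radial}. Let $B(u)=b(|u|)$. Formulas \eqref{eq:y} and \eqref{eq:level} require only the continuity of $b$. For large $j$ the curve $\{J=j\}$ carries a periodic solution $y$ of \eqref{eq:y}, with $\psi'=-1+\cos\psi/(rb)$. By \eqref{eq:level} its period is
$$
\Theta(j)=\int_0^{2\pi}\frac{rb}{rb-\cos\psi}\de\psi=2\pi+\frac{\mathrm dI}{\mathrm dj},\qquad I(j):=\int_0^{2\pi}r(\psi,j)\cos\psi\de\psi .
$$
Define $\rho=r(0,j)-1$ and take $y(0)=\rho+1$. Note that $j\sim\rho^2/2$. Since $(y-1)'=-i(y-1)+O(\rho^{-\gamma})$ and the period is bounded, we have $|y-1|=\rho+O(\rho^{-\gamma})$. Thus
$$
r=r_*+O(\rho^{-\gamma}),\qquad r_*(\psi):=\cos\psi+\sqrt{\rho^2-\sin^2\psi}.
$$
The curve $r_*$ is a level curve for $b\equiv1$, and $\int_0^{2\pi}r_*\cos\psi\de\psi=\pi$. Integrating by parts and using \eqref{eq:level} for both curves, we get
$$
I(j)-\pi=\int_0^{2\pi}\Big[\frac1{b(r)-\cos\psi/r}-\frac1{1-\cos\psi/r_*}\Big]\sin^2\psi\de\psi=-\pi A(2j)^{-\gamma/2}(1+o(1)).
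$$

Let $j_\eps=\rho_\eps^2/2$. The derivative of $-\pi A(2j)^{-\gamma/2}$ is $2\pi\eps\,(j/j_\eps)^{-1-\gamma/2}$. So, for fixed $\eta\in(0,1)$ and $\eps\to0$, the mean value of $(\Theta-2\pi)/(2\pi\eps)$ on $[(1-\eta)j_\eps,j_\eps]$ has a limit larger than $1$, and its mean value on $[j_\eps,(1+\eta)j_\eps]$ has a limit smaller than $1$. By continuity this function takes the value $1/(1-\eps)$ at some $j=(1+o(1))j_\eps$. For this $j$ we have $\Theta=2\pi/(1-\eps)$ and $\rho=(1+o(1))\rho_\eps$.

The solution $u=e^{i\theta}y$ of \eqref{eq:theta} satisfies $u(\theta+\Theta)=e^{i\Theta}u(\theta)$. Let $\lambda\Theta$ be the length of its arc $0\le\theta\le\Theta$, so that $\lambda=1+O(\rho^{-\gamma})$. Let $U$ be its parametrization with speed $\lambda$ and $U(0)=\rho+1$. Then $U(t+\Theta)=e^{i\Theta}U(t)$, and $v_{\eps,\rho}$ satisfies the same identity. It is therefore enough to compare them on $[0,\Theta]$. There
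$$
\theta(t)=t+O(\rho^{-\gamma}),\qquad \dot U=\lambda ie^{i\theta},\qquad \ddot U=-\lambda^2B(U)e^{i\theta}.
$$
Since $|\eps|\rho=O(\rho^{-\gamma-1})$, both $U$ and $v_{\eps,\rho}$ equal $\rho+e^{it}+O(\rho^{-\gamma})$ in $C^2([0,\Theta])$. Finally $\rho^{-\gamma}=O(|\eps|^{\gamma/(\gamma+2)})$.
\QED

\section{The symplectic argument}\label{S:symp}

Here we prove Theorem \ref{T:global}. We use two known results.

\begin{itemize}
\item (Viterbo \cite[Section 4]{Vit}.) If the time one map of a smooth compactly supported Hamiltonian on the standard plane sends a closed smooth disc of area $a$ to a disjoint set, then it has two fixed points whose actions differ by at least $a$.
\item (Lagrangian intersections; see \cite{LS}.) In the cotangent bundle of a torus, the image of the graph of a closed $1$-form under a Hamiltonian isotopy meets the graph of every cohomologous closed $1$-form.
\end{itemize}

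If $B$ is as in Lemma \ref{L:speed}, the map $(x,y)\mapsto(\int_0^xB(s,y)\de s,y)$ identifies $(\R^2,\omega)$ with the standard plane.

\subsection{The reference oval}

\emph{Proof of Theorem \ref{T:global} (i).}
If some solution is not an oval, $P$ sends a small closed disc $D$ to a disjoint set. Take smooth positive functions $B_j$, each equal to $1$ outside a compact set, which converge to $B$ uniformly on $\R^2$. For large $j$ their return maps also displace $D$. By Viterbo's theorem and Lemma \ref{L:speed}, $B_j$ has an oval $u_j$ whose energy differs from $\pi$ by at least $\frac12\int_DB_j$.

If $|u_j(0)|\to\infty$ along a subsequence, then $u_j-u_j(0)$ tends in $C^1$ to a unit circle and the energies tend to $\pi$, which is impossible. Hence a subsequence converges in $C^1$ to an oval of $B$ with energy different from $\pi$.
\QED

\subsection{A lower bound for the rotation interval}

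Let $\varphi$ be a compactly supported $C^1$ diffeomorphism of the plane with a fixed point $x_0$. Take a closed disc centred at $x_0$ whose interior contains the support, and replace $x_0$ by its circle of directions. We obtain a closed annulus, on which $\varphi$ induces a homeomorphism. We write $\Rot(\varphi,x_0)$ for the rotation interval of the lift which is the identity near the outer boundary. It contains $0$, and it depends neither on the disc nor on the choice of smooth oriented coordinates.

\begin{Lemma}\label{L:circles}
Let $\omega=B\de x\wedge\mathrm dy$ with $B$ as in Lemma \ref{L:speed}, and let $\varphi_\tau$ be the flow of any smooth compactly supported Hamiltonian $H_\tau$. Let $x_0$ be a fixed point of $\varphi_1$, with $|\varphi_\tau x_0|<r_0<r_1$ for all $\tau\in[0,1]$. Then
$$
\Big(\int_{|x|<r_1}\omega\Big)\max\Rot(\varphi_1,x_0)\ \ge\ \int_0^1\min_{|x|=r_1}H_\tau\de\tau-\min\Big\{S(x_0),\int_0^1\max_{|x|=r_0}H_\tau\de\tau\Big\}.
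$$
\end{Lemma}

\Proof
\emph{Step 1: normalization.}
By Moser's theorem on area forms, we can choose coordinates in which $\omega$ is standard, $x_0=0$, and the two given circles are round and centred at $0$. Take the linear Hamiltonian generating the translation by $\varphi_\tau(0)$. Multiply it by a fixed cut-off, supported inside the smaller circle and equal to $1$ on a disc containing the loop $\tau\mapsto\varphi_\tau(0)$. Let $\psi_\tau$ be the resulting time one map. Then $\psi_\tau(0)=\varphi_\tau(0)$ and $\psi_0=\psi_1=\mathrm{id}$.

Replacing $\varphi_\tau$ by $\psi_\tau^{-1}\varphi_\tau$ changes neither $\varphi_1$, nor $S(x_0)$, nor the Hamiltonian on the two circles. So we may assume that the flow fixes $0$. After a change of the time variable, now called $t$, we may also assume that $H$ is smooth and $1$-periodic in $t$. Then $S(x_0)=\int_0^1H_t(0)\de t$.

Use the coordinates $q=\arg x/2\pi$, $r=|x|$ and $p=\pi r^2$, so that $\omega=\mathrm dp\wedge\mathrm dq$. Fix $\sigma>\max\Rot(\varphi_1,x_0)$. We shall prove that
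\begin{equation}\label{eq:circles}
\int_0^1\min_{p=p_1}H_t\de t-\int_0^1\max_{p=p_0}H_t\de t\le\sigma(p_1-p_0)\qquad\text{for all }0<p_0<p_1 .
\end{equation}
Since $\sigma>0$, the lemma follows by taking $p_1$ to be the area inside the larger circle, and either taking $p_0$ to be the area inside the smaller one or letting $p_0\to0$.
\medskip

\noindent\emph{Step 2: an angle which grows slowly.}
The vector field
$$
Z=\partial_t+(\partial_pH)\,\partial_q-(\partial_qH)\,\partial_p
$$
is smooth in $(q,t,r)$ up to $r=0$, and $Zr=O(r)$. Let $\Phi^s$ be its flow. By the choice of $\sigma$, there is $M>0$ such that $\sup(q\circ\Phi^M-q)<\sigma M$. Hence
$$
\vartheta:=\frac1M\int_0^Mq\circ\Phi^s\de s=q+g(q,t,r)
$$
satisfies $\sup Z\vartheta<\sigma$. Here $g$ is smooth, periodic in $q$ and $t$, and zero for large $r$.

Replace $g(q,t,r)$ by $g(q,t,\zeta(r))$, where $\zeta$ is smooth, $\zeta=0$ near $0$, $\zeta(r)=r$ for $r\ge\delta$, and $0\le\zeta'\le2$. As $Zr=O(r)$, this changes $Z\vartheta$ by $O(\delta)$. For small $\delta$ we still have $Z\vartheta<\sigma$, and now $g$ does not depend on $p$ near $p=0$. Extend $g$ to $p<0$ as a function independent of $p$.

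By Taylor's formula $H=H_t(0)+p\,Q(q,t)+O(r^3)$. Setting $H=H_t(0)+p\,Q(q,t)$ for $p<0$ gives a $C^1$ function of $(q,t,p)$. For $p\le0$ the quantity $Z\vartheta=\partial_t\vartheta+Q\,\partial_q\vartheta$ is independent of $p$. Therefore $Z\vartheta<\sigma$ for all $p\in\R$.
\medskip

\noindent\emph{Step 3: the intersection argument.}
We follow \cite{Pol}. On $T^*(\R^2/\Z^2)$, with coordinates $(q,t,p,E)$, consider the vector field
$$
V=(\partial_q\vartheta)\,\partial_p+(\partial_t\vartheta)\,\partial_E-(\partial_p\vartheta)\,\partial_q .
$$
It is smooth and bounded, and $V(H+E)=Z\vartheta<\sigma$. It is the sum of $\partial_p$ and the Hamiltonian vector field of $-g$. So its flow $\Psi^s$ is a Hamiltonian isotopy followed by the translation $p\mapsto p+s$.

Choose smooth periodic functions $e_0(t)\ge\max_{p=p_0}H_t$ and $e_1(t)\le\min_{p=p_1}H_t$, with mean values $\bar e_0$ and $\bar e_1$. The tori
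$$
\Gamma_j=\{p=p_j,\ E=\bar e_j-e_j(t)\},\qquad j=0,1,
$$
are graphs of closed $1$-forms with cohomology classes $(p_j,0)$. Hence $\Psi^{p_1-p_0}(\Gamma_0)$ meets $\Gamma_1$. We have $H+E\le\bar e_0$ on $\Gamma_0$ and $H+E\ge\bar e_1$ on $\Gamma_1$. It follows that $\bar e_1-\bar e_0\le\sigma(p_1-p_0)$. Optimizing over $e_0$ and $e_1$ gives \eqref{eq:circles}.
\QED

\subsection{The solutions with small drift}

\emph{Proof of Theorem \ref{T:global} (ii) and (iii).}
Assume the hypotheses of (ii). Set $x_0=u_0(0)$, $\beta=1/B-1$ and $\ell=7/\inf B$. There are $\kappa>0$ and $r_0>|x_0|+\ell$ such that
$$
\E(u_0)-\pi\le-2\pi\kappa\qquad\text{or}\qquad\beta\le-2\kappa\ \text{ on }\{r_0-\ell\le|u|\le r_0+\ell\}.
$$
Choose $r_1>r_0$ such that $|\beta|\le\kappa$ for $|u|\ge r_1-\ell$, and put
$$
\overline\eps:=\pi\kappa\Big(\int_{|u|<r_1}B\Big)^{-1}.
$$
For $R>r_1+\ell$ let $B_R=1+\chi_R(B-1)$, where $\chi_R\colon\R^2\to[0,1]$ is smooth, compactly supported and equal to $1$ for $|u|\le R$. Let $P^R$ be its return map. We claim that, whatever $R$ is,
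\begin{equation}\label{eq:rot}
\max\Rot(P^R,x_0)\ge\overline\eps .
\end{equation}

If $B$ is smooth, this follows from Lemmas \ref{L:speed} and \ref{L:circles}. Indeed, on the right-hand side in Lemma \ref{L:circles} the first integral is at least $-\pi\kappa$ and the minimum is at most $-2\pi\kappa$.

If $B$ is only $C^1$, we approximate $B_R$ without losing the oval. The support function $w=u_0\cdot e^{i\theta}$ satisfies $u_0=(w+iw')e^{i\theta}$ and $w+w''=1/B(u_0)$, so it is of class $C^3$. Take smooth periodic $w_j\to w$ in $C^3$ with $w_j(0)+iw_j'(0)=x_0$. The convex curves $u_j=(w_j+iw_j')e^{i\theta}$ tend to $u_0$ in $C^2$, and their curvatures $k_j=1/(w_j+w_j'')$ tend to $B\circ u_0$ in $C^1$. Let $\widetilde B_j\to B_R$ in $C^1$ be mollifications. Then $k_j-\widetilde B_j\circ u_j\to0$ in $C^1$. Extend this function along the normals of $u_j$ with a fixed cut-off, and add it to $\widetilde B_j$.

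We obtain smooth fields $B_j\to B_R$ in $C^1$, equal to $1$ outside a fixed compact set, for which $u_j$ is an oval with $u_j(0)=x_0$. They satisfy \eqref{eq:rot} up to an error $o(1)$. Their return maps converge to $P^R$ in $C^1$, so the induced homeomorphisms of the annulus and their lifts converge uniformly. Taking weak limits of invariant measures proves \eqref{eq:rot}.

Now let $u$ be the solution of \eqref{eq:theta} for $B_R$ with $u(0)=x$. The maps $x\mapsto x_0+u(\theta)-u_0(\theta)$, $0\le\theta\le2\pi$, form an isotopy from the identity to $P^R$ which fixes $x_0$. For the lift defined by this isotopy,
\begin{equation}\label{eq:Delta}
\Delta_k(x)=\frac1{2\pi}\Big[\arg(u-u_0)\Big]_{\theta=0}^{\theta=2\pi k}.
\end{equation}
On $[0,2\pi k]$ the point $u-u_0$ moves by at most $2k\ell$. Hence
\begin{equation}\label{eq:far}
|\Delta_k(x)|<\tfrac14\qquad\text{if }|x-x_0|>2k\ell .
\end{equation}
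In particular this is the lift used to define $\Rot(P^R,x_0)$. By \eqref{eq:Delta}, the rotation number of the inner boundary circle depends only on the linearization of \eqref{eq:theta} along $u_0$, and not on $R$. Decreasing $\overline\eps$, we may assume that it does not belong to $(0,\overline\eps)$.

Let $\eps\in(0,\overline\eps)$. Choose first $k$ with $k\eps\ge2$, and then $R>\max\{r_1+\ell,\ |x_0|+(2k+1)\ell\}$. By \eqref{eq:rot}, Theorem \ref{T:annulus} applies, with the half-lines from $x_0$ as verticals, and gives a set $X$. By (b) and \eqref{eq:far}, $X$ is contained in $\{|x-x_0|\le2k\ell\}$. A solution starting in $X$ therefore stays in $\{|u|<R\}$, where $B_R=B$. By (a) and \eqref{eq:Delta} it has drift $\eps$ about $u_0$, and it is closed with $n$ curls if $\eps=m/n$. This proves (ii).

Conjugation by a reflection of the plane changes the signs of the Hamiltonian, of the action and of the rotation numbers. Under the hypotheses of (iii), Lemma \ref{L:circles} applied to the reflected flow thus gives $\min\Rot(P^R,x_0)\le-\overline\eps$. The rest of the proof is unchanged, with $k|\eps|\ge2$.
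\QED

\begin{thebibliography}{99}
\footnotesize

\bibitem{Arn} V.I. Arnold, First steps in symplectic topology, \emph{Russian Math. Surveys} 41 (1986), no. 6, 1--21.

\bibitem{AB} L. Asselle, G. Benedetti, Non-resonant circles for strong magnetic fields on surfaces, arXiv:2104.06733.

\bibitem{ABM} V. Assenza, G. Benedetti, L. Macarini, Periodic magnetic geodesics with every low energy: existence and localization, arXiv:2609.21931.

\bibitem{Boy} P. Boyland, Rotation sets and monotone periodic orbits for annulus homeomorphisms, \emph{Comment. Math. Helv.} 67 (1992), 203--213.

\bibitem{CaCa} P. Caldiroli, A. Capietto, Planar closed curves with prescribed curvature, arXiv:2407.01062.

\bibitem{CC} P. Caldiroli, G. Cora, On the dynamics of a charged particle in magnetic fields with cylindrical symmetry, arXiv:1902.00513.

\bibitem{Cas} C. Castilho, The motion of a charged particle on a Riemannian surface under a non-zero magnetic field, arXiv:math-ph/9908010.

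\bibitem{CT} J. Conejeros, F.A. Tal, Applications of forcing theory to homeomorphisms of the closed annulus, arXiv:1909.09881.

\bibitem{CM} G. Cora, R. Musina, Planar loops with prescribed curvature via Hardy's inequality, arXiv:2309.06974.

\bibitem{Fra} J. Franks, Generalizations of the Poincar\'e--Birkhoff theorem, \emph{Ann. of Math.} 128 (1988), 139--151.

\bibitem{Han} M. Handel, The rotation set of a homeomorphism of the annulus is closed, \emph{Comm. Math. Phys.} 127 (1990), 339--349.

\bibitem{Hop} H. Hopf, \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege, \emph{Comment. Math. Helv.} 9 (1936), 303--319.

\bibitem{Kat} A. Katok, Some remarks on Birkhoff and Mather twist map theorems, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 185--194.

\bibitem{KL} S. Kirsch, P. Laurain, An obstruction to the existence of immersed curves of prescribed curvature, \emph{Potential Anal.} 32 (2010), 29--39.

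\bibitem{LS} F. Laudenbach, J.-C. Sikorav, Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent, \emph{Invent. Math.} 82 (1985), 349--357.

\bibitem{Mus} R. Musina, Planar loops with prescribed curvature: existence, multiplicity and uniqueness results, \emph{Proc. Amer. Math. Soc.} 139 (2011), 4445--4459.

\bibitem{Pol} L. Polterovich, Symplectic intersections and invariant measures, arXiv:1309.6408.

\bibitem{Vit} C. Viterbo, Symplectic topology as the geometry of generating functions, \emph{Math. Ann.} 292 (1992), 685--710.

\end{thebibliography}

\end{document}
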